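\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\DM}{D_{\mathrm{M}}}
\newcommand{\Ios}{\widehat{I}^{\mathrm{os}}}
\newcommand{\Irev}{\widehat{I}^{\mathrm{rev}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

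\begin{document}

\title[Optimal stability for BS-quantum Markov chains]{Optimal Stability for Belavkin-Staszewski Quantum Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bluhm, Capel, Costa Rico and Jen\v{c}ov\'a proved that the Belavkin-Staszewski (BS) conditional mutual information of a state $\rho_{ABC}$ vanishes exactly when the ordinary conditional mutual information of $\eta_{ABC}=d_B^{-1}\rho_B^{-1/2}\rho_{ABC}\rho_B^{-1/2}$ does. We show that each of these quantities bounds the other linearly, for every state. The lower constant is optimal, and the upper constant is asymptotically optimal in the condition number $\kappa$ of $\eta_{AB}$. Previously, one direction was known with an eighth power, and the other was open unless the marginals of $\eta_{ABC}$ commute. The main tool is a dimension-free inequality between the measured, Umegaki and BS relative entropies, whose best constant we show to be $(1+o(1))\kappa/\log\kappa$. The result extends to positive trace-preserving maps and to maximal $f$-divergences. As an application, for Gibbs states of spin chains with interaction range $r$, both conditional mutual informations are at most $\exp(-\frac2r|B|\log|B|+O(|B|))$, uniformly in $|A|$ and $|C|$, and this rate is attained.
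\end{abstract}

\maketitle

\section{Introduction}

The conditional mutual information (CMI) $I_\rho(A:C|B)$ measures the correlations between $A$ and $C$ that remain once $B$ is given. Its zeros are the quantum Markov chains (QMCs), whose structure was determined in \cite{HJPW}. In applications the CMI is usually small without being zero, so one needs stable versions of the results on exact chains, such as the recovery theorem of \cite{FR}.

Using the Belavkin-Staszewski (BS) entropy \cite{BS} in place of the Umegaki relative entropy leads to the BS-CMI. It has a one-sided version $\Ios_\rho$ and a reversed version $\Irev_\rho$, among others \cite{ACGRS}. Its zeros, the BS-QMCs, form a strictly larger class than the QMCs. The main theorem of Bluhm, Capel, Costa Rico and Jen\v{c}ov\'a \cite[Theorem 3.3]{BCCJ} links the two classes: $\rho_{ABC}$ is a BS-QMC if and only if
\begin{equation}\label{eq:eta}
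\eta_{ABC}:=\frac{1}{d_B}\,\rho_B^{-1/2}\rho_{ABC}\,\rho_B^{-1/2}
\end{equation}
is a QMC. For approximate chains, \cite[Proposition 4.5]{BCCJ} gives $\Irev_\rho\gtrsim I_\eta^{8}$ for invertible states. It gives $\Irev_\rho\lesssim I_\eta^{1/2}$ under the further assumption $[\eta_{AB},\eta_{BC}]=0$. The constants depend on the state and the dimensions, and a converse without commutativity is posed there as an open problem.

Later work has refined the data-processing inequality (DPI) for each entropy. Capel and Costa Rico \cite{CC} interpolate between the two entropies, determine the equality cases along the interpolation, and extend the quartic remainder terms of \cite{BC,CV}. Yang \cite{Yang} gives exact integral formulas for both losses in the DPI, and Petz recovery bounds with the optimal exponent. Gao, Guo and Wang \cite[Appendix D]{GGW} study the Umegaki loss under local filters. To our knowledge, none of these works improves the quantitative correspondence of \cite{BCCJ}.

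In this article, we prove that the correspondence is linear in both directions. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
d_B\lmin(\rho_B)\,I_\eta(A:C|B)\;\le\;\Ios_\rho(A;C|B)\;\le\;c(\kappa)\,d_B\lmax(\rho_B)\,I_\eta(A:C|B),
\end{equation}
where $\kappa$ is the condition number of $\eta_{AB}$ and $c(\kappa)\le 12\kappa/(2+\log\kappa)$. No commutativity is assumed, and $\rho_{ABC}$ need not be invertible. There is a similar statement for $\Irev_\rho$. Proposition \ref{prop:optimal} shows that, for every prescribed $\rho_B$, the left inequality can be an equality and the right one is sharp up to a factor $1+o(1)$ as $\kappa\to\infty$. Example \ref{ex:no} shows that no converse can depend on the dimensions alone.

The upper bound is the harder one. It rests on Theorem \ref{thm:gap}, an inequality for arbitrary pairs of states. The measured, Umegaki and BS relative entropies satisfy $\DM\le D\le\hD$, and for invertible states each inequality is strict exactly when the states do not commute \cite{BFT,HM}. We show that the first gap controls the second, and we find the best constant to leading order.

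Proposition \ref{prop:same} bounds $\Ios_\rho$ linearly by the CMI of $\rho$ itself, which answers another question of \cite{BCCJ}. In Section \ref{sec:general} we extend \eqref{eq:intro} to all positive trace-preserving maps, and we weaken the requirement in \cite{BCCJ} of a maximally mixed output to commutativity of the outputs. Finally, Theorem \ref{thm:gibbs} gives the optimal rate of the superexponential decay found for spin chains in \cite{ACGRS} and \cite[Theorem 6.1]{BCCJ}. It also removes the prefactors that grow with the outer regions, and the assumption of translation invariance.

\section{Notation and preliminaries}

\subsection{Relative entropies}

Hilbert spaces are finite-dimensional and logarithms are natural. We write $\|\cdot\|_p$ for the Schatten norms and $\langle X,Y\rangle=\tr[X^*Y]$. For $X\ge0$, let $\lmin(X)$ and $\lmax(X)$ be its smallest and largest \emph{non-zero} eigenvalues, and put $\kappa(X):=\lmax(X)/\lmin(X)$.

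Throughout, $\mu,\nu\ge0$ are non-zero, not necessarily normalized, and satisfy $\supp\mu\le\supp\nu$. Inverses are taken on the support. The Umegaki and measured relative entropies are
\[
D(\mu\|\nu):=\tr[\mu(\log\mu-\log\nu)],\qquad
\DM(\mu\|\nu):=\sup_{\{M_k\}}\sum_k\tr[\mu M_k]\log\frac{\tr[\mu M_k]}{\tr[\nu M_k]},
\]
where the supremum runs over finite POVMs. If $m\nu\le\mu\le M\nu$ with $m\ge0$, and $f$ is continuous on $[m,M]$, set
\[
P_f(\mu,\nu):=\nu^{1/2}f(\nu^{-1/2}\mu\nu^{-1/2})\nu^{1/2},\qquad \hD_f(\mu\|\nu):=\tr P_f(\mu,\nu).
\]
For operator convex $f$, this is the maximal $f$-divergence \cite{HM,Mat}. The BS-entropy $\hD$ is the case $f(x)=x\log x$, and $\hD_{-\log}(\mu\|\nu)=\hD(\nu\|\mu)$ if $m>0$. On the support of $\nu$ we have $P_f(\mu,\nu)=\nu f(\nu^{-1}\mu)$. This gives the well-known covariance
\begin{equation}\label{eq:cov}
P_f(G\mu G^*,G\nu G^*)=G\,P_f(\mu,\nu)\,G^*\qquad\text{for invertible }G.
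\end{equation}

A \emph{triple} $(\mu,\nu,\cT)$ consists of such a pair and a positive trace-preserving linear map $\cT$. Its losses are
\[
\Delta(\mu,\nu,\cT):=D(\mu\|\nu)-D(\cT\mu\|\cT\nu),\qquad
\hDelta_f(\mu,\nu,\cT):=\hD_f(\mu\|\nu)-\hD_f(\cT\mu\|\cT\nu),
\]
and we omit the index when $f(x)=x\log x$. The second loss is the trace of
\begin{equation}\label{eq:Xi}
\Xi_f(\mu,\nu,\cT):=\cT(P_f(\mu,\nu))-P_f(\cT\mu,\cT\nu).
\end{equation}
Choi's inequality \cite{Choi} states that $\mathcal N(f(Y))\ge f(\mathcal N(Y))$ for unital positive $\mathcal N$ and operator convex $f$. Taking $\mathcal N=(\cT\nu)^{-1/2}\cT(\nu^{1/2}\,\cdot\,\nu^{1/2})(\cT\nu)^{-1/2}$ shows that $\Xi_f\ge0$ for such $f$.

\subsection{Conditional mutual informations}

Let $\rho=\rho_{ABC}$ be a state, and write $\tau_X=I_X/d_X$. We omit tensor factors of the identity. After restricting $\mathcal H_B$ to the support of $\rho_B$, we assume that $\rho_B$ is invertible. The CMI and the one-sided and reversed BS-CMIs are
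\[
I_\rho:=\Delta(\rho,\rho_{AB}\otimes\tau_C,\tr_A),\quad
\Ios_\rho:=\hDelta(\rho,\rho_{AB}\otimes\tau_C,\tr_A),\quad
\Irev_\rho:=\hDelta_{-\log}(\rho,\rho_{AB}\otimes\tau_C,\tr_A).
\]
We display the arguments $(A:C|B)$ and $(A;C|B)$ only when needed. The state $\eta$ is always the one in \eqref{eq:eta}, so that $\eta_B=\tau_B$. We will use the standard inequality $\rho\le d_C^2\,\rho_{AB}\otimes\tau_C$, which follows by averaging over the $d_C^2$ Weyl unitaries on $C$.

\section{States nearly saturating the data-processing inequality}

\subsection{Comparison of three relative entropies}

\begin{definition}\label{def:c}
For $\kappa\ge1$, let $c(\kappa)$ be the least $c\in[1,\infty]$ such that
\[
\hD(\mu\|\nu)-\DM(\mu\|\nu)\le c\,\big[D(\mu\|\nu)-\DM(\mu\|\nu)\big]
\]
holds in every dimension, for all $\mu,\nu$ with $\kappa(\nu)\le\kappa$.
\end{definition}

Nothing is assumed about the spectrum of $\mu$.

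\begin{theorem}\label{thm:gap}
We have
\[
c(\kappa)\le\frac{12\,\kappa}{2+\log\kappa}\quad\text{for all }\kappa\ge1,
\qquad\text{and}\qquad
\lim_{\kappa\to\infty}\frac{\log\kappa}{\kappa}\,c(\kappa)=1 .
\]
\end{theorem}

The first step of the proof is standard. It writes the entropies as integrals of quantum Fisher informations along a line (see \cite{GR} and \cite[Chapter 6]{Hay}) and uses the inequality of Braunstein and Caves \cite{BrC}. The integrands cannot be compared directly, because the condition number of $\mu+t\nu$ is not bounded in terms of $\kappa(\nu)$. The second step removes this obstacle.

\begin{proof}
Restrict to the support of $\nu$. For $t>0$, let $\omega=\mu+t\nu$ have eigenvalues $w_i$, and let $\nu_{ij}$ be the entries of $\nu$ in an eigenbasis of $\omega$. Let $X=X^*$ solve $\omega X+X\omega=2\nu$. Define
\begin{gather*}
Q_R(t):=\tr[\nu\omega^{-1}\nu],\qquad
Q_K(t):=\sum_{i,j}|\nu_{ij}|^2\,\frac{\log w_i-\log w_j}{w_i-w_j},\\
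Q_S(t):=\sum_{i,j}\frac{2|\nu_{ij}|^2}{w_i+w_j}=\tr[\nu X]=\tr[\omega X^2],
\end{gather*}
where the quotient in $Q_K$ is $1/w_i$ if $w_i=w_j$. Put $g:=Q_R-Q_S$ and $h:=Q_K-Q_S$. The ordering of the harmonic, logarithmic and arithmetic means gives $g\ge h\ge0$.

\step{Step 1: Integral representations.} For a function $Q$, write
\[
\cJ[Q]:=\int_0^\infty\Big(tQ(t)-\tr\nu+\frac{\tr\mu}{1+t}\Big)dt .
\]
The identity $x\log x=\int_0^\infty\big(\frac{t}{x+t}-1+\frac{x}{1+t}\big)dt$ gives $\hD=\cJ[Q_R]$. The function $\phi(t)=\tr[\omega\log\omega]$ satisfies $\phi'=\tr[\nu\log\omega]+\tr\nu$ and $\phi''=Q_K$. Integrating by parts,
\[
\int_0^TtQ_K(t)\,dt=T\tr\nu+\tr[\mu\log\mu]-\tr[\mu\log(\mu+T\nu)],
\]
and letting $T\to\infty$ yields $D=\cJ[Q_K]$.

For a POVM, let $p_k=\tr[\mu M_k]$ and $q_k=\tr[\nu M_k]$. The same scalar identity gives
\[
\sum_kp_k\log\frac{p_k}{q_k}=\cJ\Big[\sum_k\frac{q_k^2}{p_k+tq_k}\Big].
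\]
By the Cauchy-Schwarz inequality, $q_k^2=(\operatorname{Re}\tr[M_k\omega X])^2\le(p_k+tq_k)\tr[M_kX\omega X]$. The sum on the right is therefore at most $Q_S$, and we conclude that
\begin{equation}\label{eq:gaps}
\hD-D=\int_0^\infty t(g-h)\,dt,\qquad D-\DM\ge\int_0^\infty th\,dt .
\end{equation}
To prove $c(\kappa)\le c$ for some $c\ge1$, it thus suffices to show $\int_0^\infty tg\,dt\le c\int_0^\infty th\,dt$.

\step{Step 2: A differential inequality.} Let $W:=\nu-\omega X=\frac12[X,\omega]$. Expanding the product shows that $g=\tr[W^*\omega^{-1}W]$. Differentiating the equation for $X$ gives $Q_S'=-\tr[X\nu X]$, and $Q_R'=-\tr[\nu\omega^{-1}\nu\omega^{-1}\nu]$. Inserting $\omega^{-1}\nu=X+\omega^{-1}W$ and its adjoint, we find
\[
-g'=\tr[W^*\omega^{-1}\nu\omega^{-1}W]+2\operatorname{Re}\tr[X\nu\omega^{-1}W].
\]
The first term is at most $g/t$, since $t\nu\le\omega$. In the second we use $\nu\omega^{-1}=X+W^*\omega^{-1}$ and $\tr[X^2W]=\frac12\tr[X^2[X,\omega]]=0$. This gives
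\[
-(tg)'\le\widetilde g:=2t\,\tr[XW^*\omega^{-1}W].
\]
We claim that $t^2g\to0$ at both ends of $(0,\infty)$. Near $0$, use $g\le Q_R\le\tr\nu/t$. For large $t$, the inequality $\tr[\omega(X-1/t)^2]\ge0$ gives $Q_S\ge2\tr\nu/t-\tr\omega/t^2$, and hence
\[
g\le t^{-2}\tr[\mu\omega^{-1}\mu]\le t^{-3}\tr[\mu\nu^{-1}\mu].
\]
We may therefore integrate by parts to obtain
\begin{equation}\label{eq:parts}
\int_0^\infty tg\,dt=-\int_0^\infty t\,(tg)'\,dt\le\int_0^\infty t\,\widetilde g\,dt .
\end{equation}

\step{Step 3: Comparison of $\widetilde g$ with $h$.} Let $\Lambda=\lmax(\nu)$ and $\theta\in(0,1)$. Since $\nu^{-1}\ge\Lambda^{-1}$ and $\nu^{-1}\ge t\omega^{-1}$, we have $\nu\le(\theta\Lambda^{-1}+(1-\theta)t\omega^{-1})^{-1}$. The formula $X=2\int_0^\infty e^{-s\omega}\nu e^{-s\omega}ds$ then gives
\[
X\le\Lambda\,\big(\theta\omega+(1-\theta)t\Lambda\big)^{-1}.
\]
As $W_{ij}=\nu_{ij}(w_j-w_i)/(w_i+w_j)$, it follows that
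\begin{equation}\label{eq:gtilde}
\widetilde g\le\sum_{i,j}|\nu_{ij}|^2\Big(\frac{w_i-w_j}{w_i+w_j}\Big)^2\frac{2t\Lambda}{w_j\,(\theta w_i+(1-\theta)t\Lambda)} .
\end{equation}
Pairs with $w_i=w_j$ contribute neither to this sum nor to $h$. Consider a pair with $w_i=Rw_j$ and $R>1$, and put $u=\frac{R-1}{R+1}$. We have $t\Lambda\le\kappa w_j$ because $\omega\ge t\lmin(\nu)$, and the summands increase with $t\Lambda$. So the terms $(i,j)$ and $(j,i)$ in \eqref{eq:gtilde} add up to at most $2u^2|\nu_{ij}|^2\,b_\theta(R)/w_i$, where
\[
b_\theta(R):=\frac{\kappa R}{\theta R+(1-\theta)\kappa}+\frac{\kappa}{\theta+(1-\theta)\kappa}.
\]
The same two terms in $h$ add up to $2u^2|\nu_{ij}|^2\,\psi(R)/w_i$, where
\[
\psi(R):=\frac{R}{u^2}\Big(\frac{\log R}{R-1}-\frac{2}{R+1}\Big)
=\frac{1+u}{u^3}\Big(\frac{\log R}{2}-u\Big)
=(1+u)\sum_{n\ge0}\frac{u^{2n}}{2n+3}.
\]
Together with \eqref{eq:gaps} and \eqref{eq:parts}, this proves
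\begin{equation}\label{eq:sup}
c(\kappa)\le\max\Big\{1,\;\sup_{R>1}\frac{b_\theta(R)}{\psi(R)}\Big\}.
\end{equation}

\step{Step 4: Scalar estimates.} We have
\begin{equation}\label{eq:psi}
\psi(R)\ge\tfrac16(2+\log R)\qquad\text{and}\qquad\psi(R)\ge\log R-2 .
\end{equation}
The first bound follows by comparing coefficients with $\log R=2\sum_n u^{2n+1}/(2n+1)$, and the second from $(1+u)/u^3\ge2$. Next, we claim that
\begin{equation}\label{eq:scalar}
\frac{b_{1/2}(R)}{2\kappa}=\frac{R}{R+\kappa}+\frac1{1+\kappa}\le\frac{2+\log R}{2+\log\kappa}.
\end{equation}
For $R\le\kappa$, the left side is at most $\frac{2}{1+\kappa/R}\le\frac{2}{2+\log(\kappa/R)}\le\frac{2+\log R}{2+\log\kappa}$. For $R=\kappa e^y$ with $y\ge0$, we have $(1-y)(1+e^y)\le2\le1+\kappa$, so the left side is
\[
1+\frac1{1+\kappa}-\frac1{1+e^y}\le1+\frac{y}{1+\kappa}\le1+\frac{y}{2+\log\kappa}.
\]
This proves \eqref{eq:scalar}. The explicit bound on $c(\kappa)$ now follows from \eqref{eq:sup} and \eqref{eq:psi}.

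For the limit, fix $\theta$ and note that $b_\theta(R)\le\min\{\frac\kappa\theta,\frac{R}{1-\theta}\}+\frac1{1-\theta}$. Treating $R\le\kappa^\theta$ and $R>\kappa^\theta$ separately, we get for large $\kappa$
\[
c(\kappa)\le\max\Big\{\frac{3(\kappa^\theta+1)}{1-\theta},\;\frac{\kappa/\theta+1/(1-\theta)}{\theta\log\kappa-2}\Big\}.
\]
Hence $\limsup_{\kappa\to\infty}c(\kappa)\log\kappa/\kappa\le\theta^{-2}$, and we let $\theta\to1$. The matching lower bound is proved in Proposition \ref{prop:optimal}.
\end{proof}

\subsection{The correspondence for approximate Markov chains}

Theorem \ref{thm:gap} controls the losses of any triple whose outputs commute.

\begin{lemma}\label{lem:comm}
Let $(\mu,\nu,\cT)$ be a triple with $[\cT\mu,\cT\nu]=0$ and $m\nu\le\mu\le M\nu$. Put $N:=(\cT\nu)^{-1}\cT\mu$.
\begin{enumerate}
\item[(i)] $\Delta\le\hDelta\le c(\kappa(\nu))\,\Delta$.
\item[(ii)] If $f$ is continuous on $[m,M]$ and $\alpha\le xf''(x)\le\beta$ on $(m,M)$, then $\alpha\hDelta\le\hDelta_f\le\beta\hDelta$.
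\item[(iii)] If $m>0$, then $\hDelta\le\tr[N^{-1}\cT(\mu\nu^{-1}\mu)]-\tr\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the output space to the support of $\cT\nu$. Let $\{|j\rangle\}$ be a common eigenbasis of $\cT\mu$ and $\cT\nu$, with $N|j\rangle=n_j|j\rangle$.

\step{(i).} The operators $\cT^*(|j\rangle\langle j|)$ form a POVM, so $\hD(\cT\mu\|\cT\nu)=D(\cT\mu\|\cT\nu)\le\DM(\mu\|\nu)$. With $c=c(\kappa(\nu))$, this gives
\[
0\le\hDelta-\Delta=\hD(\mu\|\nu)-D(\mu\|\nu)\le(c-1)\big[D(\mu\|\nu)-\DM(\mu\|\nu)\big]\le(c-1)\Delta .
\]

\step{(ii).} We use the reverse test of \cite{Mat}. Let $\nu^{-1/2}\mu\nu^{-1/2}=\sum_ax_a\Pi_a$ be the spectral decomposition on the support of $\nu$, and put $\pi_{aj}:=\langle j|\cT(\nu^{1/2}\Pi_a\nu^{1/2})|j\rangle\ge0$. Then
\[
\sum_a\pi_{aj}x_a=n_j\sum_a\pi_{aj},\qquad \hDelta_f=\sum_{a,j}\pi_{aj}\big(f(x_a)-f(n_j)\big).
\]
By Jensen's inequality, the loss is non-negative for every convex function on $[m,M]$. Apply this to $f(x)-\alpha x\log x$ and to $\beta x\log x-f(x)$.

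\step{(iii).} The same identities give $\hDelta=\sum_{a,j}\pi_{aj}x_a\log(x_a/n_j)\le\sum_{a,j}\pi_{aj}(x_a^2/n_j-x_a)$. The last sum is the stated bound.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\rho_{ABC}$ be a state with $\rho_B$ invertible, let $\eta_{ABC}$ be given by \eqref{eq:eta}, and put $\kappa=\kappa(\eta_{AB})$. Then
\begin{equation}\label{eq:main}
d_B\lmin(\rho_B)\,I_\eta\;\le\;\Ios_\rho\;\le\;c(\kappa)\,d_B\lmax(\rho_B)\,I_\eta .
\end{equation}
If moreover $\rho_{ABC}\ge m\,\rho_{AB}\otimes\tau_C$ for some $m>0$, as holds for every invertible state, then
\begin{equation}\label{eq:rev}
\frac{d_B\lmin(\rho_B)}{d_C^2}\,I_\eta\;\le\;\Irev_\rho\;\le\;\frac{c(\kappa)\,d_B\lmax(\rho_B)}{m}\,I_\eta .
\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be $x\log x$ or $-\log x$, and let $\Xi=\Xi_f(\eta,\eta_{AB}\otimes\tau_C,\tr_A)\ge0$ as in \eqref{eq:Xi}. Conjugation by $G=(d_B\rho_B)^{1/2}$ maps $\eta$ to $\rho$ and $\eta_{AB}$ to $\rho_{AB}$, and it commutes with $\tr_A$. By \eqref{eq:cov}, the corresponding operator for $\rho$ is $G\,\Xi\,G$, whose trace is $d_B\tr[\rho_B\Xi]$. Therefore
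\begin{equation}\label{eq:filter}
d_B\lmin(\rho_B)\,\widehat I^{x}_\eta\le\widehat I^{x}_\rho\le d_B\lmax(\rho_B)\,\widehat I^{x}_\eta,\qquad x\in\{\mathrm{os},\mathrm{rev}\}.
\end{equation}
The outputs of the triple for $\eta$ are $\eta_{BC}$ and $\tau_{BC}$, which commute. Lemma \ref{lem:comm}(i) gives
\begin{equation}\label{eq:etaeta}
I_\eta\le\Ios_\eta\le c(\kappa)\,I_\eta,
\end{equation}
and \eqref{eq:main} follows. For \eqref{eq:rev}, note that $m\,\eta_{AB}\otimes\tau_C\le\eta\le d_C^2\,\eta_{AB}\otimes\tau_C$, and that $xf''(x)=1/x$ for $f=-\log$. Lemma \ref{lem:comm}(ii) yields $d_C^{-2}\,\Ios_\eta\le\Irev_\eta\le m^{-1}\Ios_\eta$, which we combine with \eqref{eq:filter} and \eqref{eq:etaeta}.
\end{proof}

\begin{remark}
The case of vanishing CMI in \eqref{eq:main} is the correspondence of \cite[Theorem 3.3]{BCCJ}. The proof above does not use that theorem, nor any recovery condition.
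\end{remark}

\section{Optimality and consequences}

\subsection{Optimality of the constants}

\begin{proposition}\label{prop:optimal}
Fix an invertible state $\rho_B$, and let $A$ and $C$ be qubits. For every $\kappa\ge1$, there is a state with marginal $\rho_B$, $\kappa(\eta_{AB})=\kappa$ and $I_\eta>0$ for which the left inequality in \eqref{eq:main} is an equality. There are also such states with
\[
\Ios_\rho\ge(1-o(1))\,\frac{\kappa}{\log\kappa}\,d_B\lmax(\rho_B)\,I_\eta\qquad(\kappa\to\infty).
\]
In particular, $c(\kappa)\ge(1-o(1))\kappa/\log\kappa$.
\end{proposition}

\begin{proof}
Let $\rho_B=\sum_bp_b|b\rangle\langle b|$ and $\rho_A=\diag(a_0,a_1)$ with $a_0=\kappa a_1$. Take $\rho=\sum_bp_b|b\rangle\langle b|\otimes\zeta^b_{AC}$, where every $\zeta^b$ has marginal $\rho_A$, and all of them except one, $\zeta=\zeta^{b_0}$, are product states. Then $\eta_{AB}=\rho_A\otimes\tau_B$, and
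\[
\Ios_\rho=p_{b_0}\,\Ios_\zeta,\qquad I_\eta=d_B^{-1}I_\zeta,
\]
where the quantities for $\zeta$ have a trivial conditioning system. For the first claim, choose $p_{b_0}=\lmin(\rho_B)$ and a diagonal, correlated $\zeta$. Then $\Ios_\zeta=I_\zeta>0$.

For the second claim, choose $p_{b_0}=\lmax(\rho_B)$. Let $\zeta_C=\diag(c_0,c_1)$ with $c_1=\epsilon c_0$ and $0<\epsilon<1$. For small $s>0$, set
\[
\zeta=\rho_A\otimes\zeta_C+s\big(|00\rangle\langle11|+|11\rangle\langle00|\big).
\]
The marginals do not depend on $s$. Expanding to second order,
\[
I_\zeta=D(\zeta\|\rho_A\otimes\zeta_C)=\frac{s^2}{a_0c_0}\,\frac{\log(\kappa/\epsilon)}{1-\epsilon/\kappa}+O(s^3).
\]
On the span of $|00\rangle$ and $|11\rangle$, the matrix $\rho_A^{-1/2}\zeta\rho_A^{-1/2}$ has diagonal $(c_0,c_1)$ and off-diagonal entries $s/\sqrt{a_0a_1}$. In terms of the second divided differences of $f(x)=x\log x$, which are positive, we obtain
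\[
\Ios_\zeta=s^2\Big(\frac{f[c_0,c_0,c_1]}{a_1}+\frac{f[c_1,c_1,c_0]}{a_0}\Big)+O(s^3),
\qquad f[c_0,c_0,c_1]=\frac{1-\epsilon+\epsilon\log\epsilon}{c_0(1-\epsilon)^2}.
\]
Consequently,
\[
\lim_{s\to0}\frac{\Ios_\zeta}{I_\zeta}\ge\frac{\kappa-\epsilon}{\log(\kappa/\epsilon)}\cdot\frac{1-\epsilon+\epsilon\log\epsilon}{(1-\epsilon)^2}.
\]
For $\epsilon=1/\log\kappa$, the right side is $(1-o(1))\kappa/\log\kappa$. The bound on $c(\kappa)$ follows from \eqref{eq:main}.
\end{proof}

A weaker exponent would not remove the dependence on the spectrum. This reflects the discontinuity of conditional BS quantities observed in \cite{BCGP,CC}.

\begin{example}\label{ex:no}
Let $B$ be trivial, so that $\eta=\rho$. With $\rho_A=\diag(1-\epsilon,\epsilon)$ and the Pauli matrices $\sigma^x,\sigma^z$, consider the invertible two-qubit state
\[
\rho_{AC}=\tfrac12\,\rho_A^{1/2}\big(I+\tfrac12\sigma^x\otimes\sigma^z\big)\rho_A^{1/2}.
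\]
Its marginals are $\rho_A$ and $\tau_C$, and $\hDelta_f(\rho,\rho_A\otimes\tau_C,\tr_A)=\frac12f(\frac32)+\frac12f(\frac12)-f(1)$. So $\Ios_\rho$ and $\Irev_\rho=\frac12\log\frac43$ are positive and independent of $\epsilon$. On the other hand, $I_\eta\le-2\tr[\rho_A\log\rho_A]\to0$ as $\epsilon\to0$.
\end{example}

\subsection{The BS-CMI and the CMI of the same state}

In this subsection $\rho$ is invertible. It is then a BS-QMC if and only if the operator
\[
\Gamma:=\rho_{ABC}-\rho_{AB}\rho_B^{-1}\rho_{BC}
\]
vanishes \cite{BC}. We first show that the BS-CMI is quadratic in $\Gamma$.

\begin{lemma}\label{lem:quad}
For invertible $\rho$,
\[
\frac{\|\Gamma\|_1^2}{2d_B^2d_C^2}\;\le\;\Ios_\eta\;\le\;\frac1{d_B}\big\|\rho_{AB}^{-1/2}\,\Gamma\,\rho_{BC}^{-1/2}\big\|_2^2 .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:comm} with $\mu=\eta$, $\nu=\eta_{AB}\otimes\tau_C$ and $N=d_Bd_C\,\eta_{BC}$. Part (iii) gives
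\[
\Ios_\eta\le d_B^{-1}\tr[\eta\,\eta_{AB}^{-1}\,\eta\,\eta_{BC}^{-1}]-1=d_B^{-1}\big(\tr[\rho\,\rho_{AB}^{-1}\,\rho\,\rho_{BC}^{-1}]-d_B\big).
\]
Expanding the squared norm shows that this is the stated upper bound. Part (ii) with $f(x)=x^2$, followed by H\"older's inequality, gives
\[
2d_C^2\,\Ios_\eta\ge\tr[\mu\nu^{-1}\mu]-\tr[\mu N]=\|\nu^{-1/2}(\mu-\nu N)\|_2^2\ge\|\mu-\nu N\|_1^2 .
\]
Finally, $\Gamma=d_B\,\rho_B^{1/2}(\mu-\nu N)\rho_B^{1/2}$, so $\|\Gamma\|_1\le d_B\|\mu-\nu N\|_1$.
\end{proof}

Some invertible BS-QMCs are not QMCs \cite[Example 4.1]{BCCJ}, so $\Ios_\rho$ cannot control $I_\rho$. In the other direction there is a linear bound.

\begin{proposition}\label{prop:same}
For invertible $\rho$,
\[
\Ios_\rho\le15\,d_B^6d_C^3\,\kappa(\rho_B)\,\|\rho_{AB}^{-1}\|_\infty\|\rho_{BC}^{-1}\|_\infty\;I_\rho .
\]
\end{proposition}

The proof starts from the resolvent method of \cite{LR,CV}. It then passes from an integral bound to a pointwise one by counting eigenvalues, as \cite{Yang} does for the Petz map.

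\begin{proof}
Put $\sigma=\rho_{AB}\otimes I_C$ and $\mathbb J_t(Y)=\rho Y+tY\sigma$. The scalar identity in Step 1 of the proof of Theorem \ref{thm:gap} gives $D(\rho\|\sigma)=\cJ[\langle\sigma,\mathbb J_t^{-1}\sigma\rangle]$, and likewise for the pair $(\rho_{BC},\rho_B\otimes I_C)$.

Let $\rho_{BC}=\sum_ar_aP_a$ and $\rho_B=\sum_bs_b\Pi_b$ be spectral decompositions into rank-one projections. There are $n=d_B^2d_C$ ratios $\lambda_{ab}=r_a/s_b$, each at most $\|\rho_B^{-1}\|_\infty$. The operator $Y_t=\sum_{a,b}P_a\Pi_b/(\lambda_{ab}+t)$ on $BC$ solves $\rho_{BC}Y_t+tY_t\rho_B=\rho_B$. Hence $\langle Y_t,\mathbb J_tY_t\rangle=\langle\sigma,Y_t\rangle$, and this number is the resolvent term for the marginal pair. With $W_t=\sigma-\mathbb J_tY_t$, completing the square gives
\[
I_\rho=\int_0^\infty t\,\langle W_t,\mathbb J_t^{-1}W_t\rangle\,dt\ge\frac12\int_1^\infty\|W_t\|_2^2\,dt=\frac12\int_0^1\|V(u)\|_2^2\,du .
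\]
Here we used $\mathbb J_t\le1+t$ and set
\[
V(u):=\frac{W_{1/u}}{u}=\sum_{a,b}\frac{\lambda_{ab}P_a\Pi_b\,\sigma-\rho\,P_a\Pi_b}{1+u\lambda_{ab}},\qquad\text{so that}\quad V(0)=-\Gamma^* .
\]
The function $p(u)=V(u)\prod_{a,b}(1+u\lambda_{ab})$ is a matrix polynomial of degree less than $n$. On $[0,\delta]$ with $\delta=(n\|\rho_B^{-1}\|_\infty)^{-1}\le1$, the product is at most $e$. Expanding in Legendre polynomials and applying the Cauchy-Schwarz inequality gives $\|p(0)\|_2^2\le\frac{n^2}{\delta}\int_0^\delta\|p(u)\|_2^2\,du$. Thus
\[
\|\Gamma\|_2^2\le2e^2n^3\|\rho_B^{-1}\|_\infty\,I_\rho .
\]
The claim follows from \eqref{eq:filter}, Lemma \ref{lem:quad} and $2e^2<15$.
\end{proof}

\section{Correspondence between the losses for general maps}\label{sec:general}

Let $(\rho,\sigma,\cT)$ be any triple, and let $F>0$ act on the output space. Since $\cT^*$ is positive and unital, $G:=\cT^*(F^2)^{1/2}$ is invertible. Define
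\[
\rho_F:=G\rho G,\qquad\sigma_F:=G\sigma G,\qquad\cT_F(Y):=F\,\cT(G^{-1}YG^{-1})\,F .
\]
The map $\cT_F$ is positive and trace preserving, and it is a channel if $\cT$ is. We call $F$ \emph{admissible} if $F\cT(\rho)F$ and $F\cT(\sigma)F$ commute. After restricting the output space to the support of $\cT(\sigma)$, the choice $F=\cT(\sigma)^{-1/2}$ is always admissible.

\begin{theorem}\label{thm:general}
Let $F$ be admissible and put $\Delta_F:=\Delta(\rho_F,\sigma_F,\cT_F)$. Then
\[
\|F\|_\infty^{-2}\,\Delta_F\;\le\;\hDelta(\rho,\sigma,\cT)\;\le\;c(\kappa(\sigma_F))\,\|F^{-1}\|_\infty^2\,\Delta_F .
\]
More generally, let $m\sigma\le\rho\le M\sigma$, and let $f$ be continuous and operator convex on $[m,M]$, with $0\le\alpha\le xf''(x)\le\beta$ on $(m,M)$. Then the same bounds hold for $\hDelta_f(\rho,\sigma,\cT)$, with an extra factor $\alpha$ on the left and $\beta$ on the right.
\end{theorem}

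\begin{proof}
Applying \eqref{eq:cov} with $G$ on the input and $F$ on the output gives
\[
\Xi_f(\rho_F,\sigma_F,\cT_F)=F\,\Xi_f(\rho,\sigma,\cT)\,F .
\]
These operators are positive semidefinite, so taking traces yields
\[
\|F\|_\infty^{-2}\,\hDelta_f(\rho_F,\sigma_F,\cT_F)\le\hDelta_f(\rho,\sigma,\cT)\le\|F^{-1}\|_\infty^{2}\,\hDelta_f(\rho_F,\sigma_F,\cT_F).
\]
The triple $(\rho_F,\sigma_F,\cT_F)$ has commuting outputs and satisfies $m\sigma_F\le\rho_F\le M\sigma_F$. Parts (i) and (ii) of Lemma \ref{lem:comm} finish the proof.
\end{proof}

\begin{remark}
Let $\cT=\tr_E[V\cdot V^*]$ be a channel and $F=\cT(\sigma)^{-1/2}$. Then $FVG^{-1}$ is a Stinespring isometry for $\cT_F$. Up to normalization, it maps $\rho_F$ and $\sigma_F$ to the states $\bar\eta_\rho$ and $\bar\eta_\sigma$ of \cite{BCCJ}. The case of zero loss is therefore \cite[Theorem 5.7]{BCCJ}. If $\cT(\rho)$ and $\cT(\sigma)$ already commute, one may take $F=I$. For example, $I_\rho\le\Ios_\rho\le c(\kappa(\rho_{AB}))\,I_\rho$ whenever $[\rho_B,\rho_{BC}]=0$.
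\end{remark}

\section{Application to quantum spin chains}

Consider an interaction on $\mathbb Z$ with range $r\in\mathbb N$ and strength $J$. This is a family of Hermitian operators $h_X$, supported on finite sets $X$, with $\|h_X\|_\infty\le J$, and with $h_X=0$ if $\operatorname{diam}X>r$. The inverse temperature is absorbed into $J$, and we do not assume translation invariance. For finite $\Sigma\subset\mathbb Z$, put
\[
H_\Sigma=\sum_{X\subseteq\Sigma}h_X,\qquad Z_\Sigma=\tr e^{-H_\Sigma},\qquad\xi_\Sigma=e^{-H_\Sigma}/Z_\Sigma .
\]
Note that $\|H_\Sigma\|_\infty\le2^rJ|\Sigma|$. In this section, implied constants depend only on $r$ and $J$.

\begin{theorem}\label{thm:gibbs}
Let $A,B,C$ be consecutive non-empty finite intervals, and let $\rho=\xi_{ABC}$. Put $\ell=|B|$ and $k=\lfloor\ell/r\rfloor+1$. There is a constant $\mathcal C$, depending only on $r$ and $J$, such that the following hold.
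\begin{enumerate}
\item[(i)] Both $I_\eta(A:C|B)$ and $\Ios_\rho(A;C|B)$ are at most $\mathcal C^{\ell}/(k!)^2$.
\item[(ii)] For the qubit chain with $h_{\{x,x+r\}}=-J(\sigma_x^+\sigma_{x+r}^-+\sigma_x^-\sigma_{x+r}^+)$, $J>0$, and no other terms, both quantities are at least $\mathcal C^{-\ell}/(k!)^2$ whenever $|C|\ge r$.
\end{enumerate}
\end{theorem}

We use Araki's estimates \cite{Araki} in the form of \cite[Corollary 3.4]{BCP}. For adjacent intervals $X,Y$, let $E_{X,Y}(s)=e^{-sH_{XY}}e^{s(H_X+H_Y)}$. There is a constant $\cG=\cG(r,J)>1$ with two properties.
\begin{enumerate}
\item[(a)] $\|E_{X,Y}(s)^{\pm1}\|_\infty\le\cG$ for $|s|\le1$.
\item[(b)] $E_{X,Y}(1)=\sum_{n\ge1}E^{(n)}$, where $E^{(n)}$ acts only on the last $n$ sites of $X$ and the first $n$ sites of $Y$, and $\|E^{(n+1)}\|_\infty\le\cG^n/(\lfloor n/r\rfloor+1)!$ for $n\ge1$.
\end{enumerate}
In \cite{BCP}, these estimates are used to show that $\Gamma$ is superexponentially small. We need such a bound in the weighted norm of Lemma \ref{lem:quad}, which the next lemma provides.

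\begin{lemma}\label{lem:fact}
Let $\rho$ be invertible, and suppose that $\rho=(X_{AB}+R)\,Y_{BC}$, where $0<Y_{BC}\le b\,\rho_{BC}$ and the operators $X_{AB}$ and $R$ are arbitrary. Then
\[
\Ios_\eta\le\frac{b}{d_B}\big\|\rho_{AB}^{-1/2}R\,Y_{BC}^{1/2}\big\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $\tr_A\Gamma=0$, the operator $\rho_{AB}^{-1/2}\Gamma\rho_{BC}^{-1/2}$ is orthogonal to $\rho_{AB}^{1/2}L\rho_{BC}^{-1/2}$ for every $L$ on $BC$. By Lemma \ref{lem:quad}, every such $L$ therefore satisfies
\[
d_B\,\Ios_\eta\le\big\|\rho_{AB}^{-1/2}(\rho-\rho_{AB}L)\rho_{BC}^{-1/2}\big\|_2^2 .
\]
Write $Y=Y_{BC}$ and $Y_B=\tr_CY$, and take $L=Y_B^{-1}Y$. Then $\rho-\rho_{AB}L=(R-R_0)Y$, where $R_0=\tr_C[RY]\,Y_B^{-1}$ acts on $AB$. As $Y\rho_{BC}^{-1}Y\le bY$, we get
\[
d_B\,\Ios_\eta\le b\,\big\|\rho_{AB}^{-1/2}(R-R_0)Y^{1/2}\big\|_2^2 .
\]
Finally, $\tr_C[(R-R_0)Y]=0$, so the operator in this norm is orthogonal to $\rho_{AB}^{-1/2}R_0Y^{1/2}$. Dropping $R_0$ can thus only increase the norm.
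\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
Property (a) with $s=\frac12$ gives $\cG^{-2}e^{-H_X-H_Y}\le e^{-H_{XY}}\le\cG^2e^{-H_X-H_Y}$. Hence
\begin{equation}\label{eq:prod}
Z_XZ_Y\le\cG^2Z_{XY},\qquad\cG^{-4}\,\xi_X\otimes\xi_Y\le\xi_{XY}\le\cG^4\,\xi_X\otimes\xi_Y .
\end{equation}
In particular, $e^{-O(\ell)}\le d_B\rho_B\le e^{O(\ell)}$. By \eqref{eq:filter} and \eqref{eq:etaeta}, it suffices to bound $\Ios_\eta$ from above in (i), and $I_\eta$ from below in (ii).

\step{(i).} With $\gamma=Z_AZ_{BC}/Z_{ABC}\le\cG^2$, we have
\[
\rho=\gamma\,\xi_A^{1/2}\big(e^{H_A/2}E_{A,BC}(1)e^{-H_A/2}\big)\xi_A^{1/2}\,\xi_{BC}.
\]
In the expansion (b), the terms with $n\le\ell$ act on $AB$. So $\rho=(X_{AB}+R)\,\xi_{BC}$ with
\[
R=\gamma\,\xi_A^{1/2}\mathcal E\,\xi_A^{1/2},\qquad\mathcal E=\sum_{n>\ell}e^{H_A/2}E^{(n)}e^{-H_A/2}.
\]
To bound the $n$-th term, split $A=A'A''$, where $A''$ consists of the last $\min\{n,|A|\}$ sites. Then $e^{H_A/2}=E_{A',A''}(-\frac12)\,e^{(H_{A'}+H_{A''})/2}$, and $H_{A'}$ commutes with $E^{(n)}$. The term therefore has norm at most $\cG^2e^{2^rJn}\|E^{(n)}\|_\infty$. Summing the tail of the resulting exponential series gives $\|\mathcal E\|_\infty\le e^{O(\ell)}/k!$.

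By \eqref{eq:prod}, $\xi_{BC}\le\cG^4\rho_{BC}$ and $\rho_{AB}^{-1}\le\cG^8\,\xi_A^{-1}\otimes\xi_B^{-1}\le e^{O(\ell)}d_B\,\xi_A^{-1}$. Lemma \ref{lem:fact} now yields
\[
\Ios_\eta\le e^{O(\ell)}\big\|\mathcal E\,\xi_A^{1/2}\xi_{BC}^{1/2}\big\|_2^2\le e^{O(\ell)}\|\mathcal E\|_\infty^2\le\frac{e^{O(\ell)}}{(k!)^2}.
\]

\step{(ii).} Let $A_0=\{a\}$ be the last site of $A$, and let $C_0$ be the first $r$ sites of $C$. Put $S=A_0BC_0$, and let $S^c$ be its complement in $ABC$. The site $a':=a+kr$ lies in $C_0$. Let $|a\rangle$ and $|a'\rangle$ be the basis vectors on $S$ with a single excitation at the indicated site, and let $\Gamma_0=\rho_S-\rho_{A_0B}\rho_B^{-1}\rho_{BC_0}$.

Every marginal of $\rho$ conserves the number of excitations in its region. Thus $\rho_B^{-1}\rho_{BC_0}|a\rangle$ is a multiple of $|a\rangle$, and $\rho_{A_0B}$ does not act on $C_0$. It follows that $\langle a'|\Gamma_0|a\rangle=\langle a'|\rho_S|a\rangle$.

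Each $-h_X$ has non-negative entries, so $e^{-H_{ABC}}$ dominates $e^{-H_S}\otimes e^{-H_{S^c}}$ entrywise. Keeping only the path $a,a+r,\dots,a'$ in the exponential series gives
\[
\|\Gamma_0\|_1\ge\langle a'|\rho_S|a\rangle\ge\frac{Z_{S^c}}{Z_{ABC}}\,\frac{J^k}{k!}\ge\frac{e^{-O(\ell)}}{k!},
\]
where we used $Z_{ABC}\le2^{|S|}e^{2J|S|}Z_{S^c}$.

The state associated with $\rho_S$ by \eqref{eq:eta} is the marginal $\eta_S$. By \eqref{eq:prod}, $\rho_S\ge e^{-O(\ell)}$, and so $\kappa_0:=\kappa(\eta_{A_0B})\le e^{O(\ell)}$. Strong subadditivity, \eqref{eq:etaeta}, Lemma \ref{lem:quad} and Theorem \ref{thm:gap} give, in this order,
\[
I_\eta(A:C|B)\ge I_\eta(A_0:C_0|B)\ge\frac{\Ios_\eta(A_0;C_0|B)}{c(\kappa_0)}\ge\frac{\|\Gamma_0\|_1^2}{2\cdot4^{\ell+r}\,c(\kappa_0)}\ge\frac{e^{-O(\ell)}}{(k!)^2}.\qedhere
\]
\end{proof}

\begin{remark}
The CMI of $\eta$ cannot increase when parts of $A$ and $C$ are traced out. Since (i) is uniform in $|A|$ and $|C|$, the bound on $I_\eta$ also holds when $\rho_{ABC}$ is a marginal of the Gibbs state of a longer chain.
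\end{remark}

\section{Conclusion}

We have shown that the BS-CMI of $\rho_{ABC}$ and the CMI of $\eta_{ABC}$ agree up to explicit factors. These depend only on the spectra of $\rho_B$ and $\eta_{AB}$ in the one-sided case, where they are optimal to leading order. The same comparison holds for general positive trace-preserving maps, and its two directions together determine the optimal decay rate for spin chains.

Several questions remain. We do not know the exact value of $c(\kappa)$ for finite $\kappa>1$. We do not claim that the constants in \eqref{eq:rev} or in Proposition \ref{prop:same} are optimal, and it would be useful to know whether the latter needs dimensional factors at all. We have not treated the two-sided BS-CMI of \cite{ACGRS}. Finally, Theorem \ref{thm:general} changes the map from $\cT$ to $\cT_F$, and we do not know for which channels the map can be kept fixed.

\end{document}
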